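\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}
\title{Tight Lagrangian submanifolds in Hermitian symmetric spaces of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the tight Lagrangian submanifolds of every Hermitian symmetric space of compact type. They are the products of real forms and dilated Shilov boundaries. The globally tight ones are exactly the real forms.
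\end{abstract}

\section{Introduction and main results}

Let $M$ be a Hermitian symmetric space of compact type with an invariant K\"ahler metric, not necessarily irreducible or Einstein, and let $G$ be the identity component of its isometry group. All Lagrangian submanifolds below are smooth, closed, connected and embedded. Following Oh \cite{Oh}, a Lagrangian submanifold $L$ is called {\it globally tight} if
$$ \#(L\cap gL)=SB(L,\Z_2) $$
for every $g\in G$ such that $L$ and $gL$ are transverse. It is called {\it tight} if this holds for all such $g$ in some neighbourhood of the identity. Here $SB(L,\Z_2)$ is the total $\Z_2$-Betti number, and an empty intersection counts as transverse.

The basic examples are the {\it real forms}, that is, the fixed point sets of antiholomorphic involutive isometries. They are connected and totally geodesic, and they satisfy the following theorem.

\begin{thm}[Tanaka--Tasaki \cite{TT}]\label{TT}
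Every real form of $M$ is globally tight.
\end{thm}

Oh showed that the tight Lagrangian submanifolds of $\C P^n$ are $\R P^n$ and, for $n=1$, the round circles. He then raised the following problem.

\bigskip\noindent
{\bf Problem (Oh).} Find the tight Lagrangian submanifolds of the remaining Hermitian symmetric spaces, and decide whether they must be real forms.
\bigskip

Iriyeh and Sakai \cite{IS} solved it for $S^2\times S^2$. Gorodski and Podest\`a \cite{GP} classified the tight Lagrangian $\Z_2$-homology spheres in irreducible flag manifolds, and recorded that the general problem was open. Theorem \ref{TT} has been extended to real flag manifolds in \cite{IIOST}.

We solve the problem for all $M$. Suppose first that $M$ is irreducible and of tube type. Choose $o\in M$ and realize the noncompact dual as a bounded domain in $\C^n\subset M$ centred at $o$. Its Shilov boundary $S$ is a real form. We call the dilates $tS$, $t>0$, the {\it latitudes} of $M$. They are as follows.
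$$
\begin{array}{c|c}
M & \text{latitude}\\ \hline
\mathrm{Gr}_r(\C^{2r}) & U(r)\\
Sp(r)/U(r) & U(r)/O(r)\\
SO(4r)/U(2r) & U(2r)/Sp(r)\\
Q_n(\C) & (S^1\times S^{n-1})/\Z_2\\
E_7/T\cdot E_6 & T\cdot E_6/F_4
\end{array}
$$
A latitude is Lagrangian, and it is a real form only for $t=1$. For quadrics and Grassmannians these submanifolds appear in \cite{MO} and \cite{NU}.

\begin{thm}\label{main}
A Lagrangian submanifold $L\subset M$ is tight if and only if there are decompositions $M=M_1\times\dots\times M_k$ and $L=L_1\times\dots\times L_k$ in which each $L_j\subset M_j$ is one of the following:

{\rm (i)} a real form;

{\rm (ii)} a latitude of an irreducible space of tube type.
\end{thm}

\begin{cor}\label{global}
A Lagrangian submanifold of $M$ is globally tight if and only if it is a real form.
\end{cor}

Thus the tight Lagrangian submanifolds of $M$ are all real forms exactly when no irreducible factor of $M$ is of tube type.

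We deduce these results from a classification under a weaker hypothesis. Embed $M$ as an adjoint orbit in the Lie algebra $\g$ of $G$. We call $L$ {\it taut} if every linear function on $\g$ whose restriction to $L$ is Morse has exactly $SB(L,\Z_2)$ critical points on $L$. Tightness implies tautness, as was exploited in \cite{Oh,IS,GP}.

\begin{thm}\label{taut}
A Lagrangian submanifold $L\subset M$ is taut if and only if it is a product whose factors are of type {\rm (i)}, of type {\rm (ii)}, or congruent to

{\rm (iii)} the space of triangles
$$ \mathcal T=\{(y_1,y_2,y_3)\in (S^2)^3 \mid a_1y_1+a_2y_2+a_3y_3=0\}\cong\R P^3 .$$
Here the $i$-th factor carries $a_i$ times the metric of the unit sphere, and the $a_i$ satisfy the strict triangle inequalities.
\end{thm}

For equal weights, $\mathcal T$ is the Lagrangian $SO(3)$ studied by Smith \cite{Sm}. We shall see that $\mathcal T$ is not tight. The implication from tautness to tightness stated in \cite[Proposition 1]{GP} must therefore be understood along individual generic one-parameter subgroups. Theorem \ref{taut} answers Oh's problem for that reading of the definition as well.

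The proofs in \cite{Oh,IS,GP} bound the codimension of $L$ in its affine span. Our argument rests instead on Ozawa's theorem, recalled in Section 2. It implies that the cubic form of $L$ is generically a function of the $G$-invariants of a tangent vector. In Section 3 we use this to find curves in $L$ which are products of circles, and we compare the frequencies of these circles. In Section 4 we show that distinct frequencies lead to real forms and latitudes. In Section 5 we show that a repeated frequency leads to $\mathcal T$. The last section decides which of these submanifolds are tight.

\section{Preliminaries}

\subsection{Hermitian symmetric spaces}

We choose an invariant inner product on $\g$ for which the adjoint orbit $M\subset\g$ is isometrically embedded. For $x\in M$ let $K$ be the stabilizer and write $\g=\fk+\p$. Then $\p=T_xM$, $J=\operatorname{ad}x|_\p$ and $\omega(X,Y)=\la JX,Y\ra$. The second fundamental form of $M$ in $\g$ is $[JX,Y]=[JY,X]$. For $\nu\in\g$ put $\nu^*(y)=[\nu,y]$ and $f_\nu(y)=\la\nu,y\ra$, so that $df_\nu=\omega(\nu^*,\cdot)$. We write $\fz(X)$ for the centralizer of $X$ in $\p$. It is the orthogonal complement of $[\fk,X]$.

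We use the following standard facts (see \cite{Wolf,Loos}). Let $r$ be the rank of $M$.

\medskip\noindent
{\bf (P1)} Every maximal abelian subspace $\fa\subset\p$ has an orthogonal basis $e_1,\dots,e_r$, called a {\it frame}, with the following properties. With $h_i=[e_i,Je_i]$, the triples $e_i,Je_i,h_i$ span mutually commuting copies of $\mathfrak{so}(3)$, and
$$[h_i,e_i]=Je_i,\qquad [Je_i,h_i]=e_i .$$
The element $x-\sum h_i$ centralizes these copies. The orbit of $x$ under the corresponding group $SU(2)^r$ is a totally geodesic product of $2$-spheres, the {\it polysphere}. Each $e_i$ belongs to one irreducible factor of $M$, and $a_i=|e_i|^2$ depends only on that factor. The signs of the $e_i$ may be changed freely.

Every $X\in\p$ equals $\sum\lambda_ie_i$ for some frame and some $\lambda_i\ge0$. These {\it singular values}, listed factor by factor, are Lipschitz in $X$ and classify the $G$-orbits in $TM$. The expressions
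$$ X^{(2j-1)}=\sum\lambda_i^{2j-1}e_i,\qquad p_j(X)=\sum a_i\lambda_i^{2j} $$
are polynomial in $X$, and so are the symmetric polynomials in the $\lambda_i^2$ of any one factor. For instance, $X^{(3)}=-J[[X,JX],X]$.

\medskip\noindent
{\bf (P2)} There is an orthogonal decomposition
$$ \p=\bigoplus_i\C e_i\oplus\bigoplus_{i<j}(\p_{ij}^-\oplus\p_{ij}^+)\oplus\bigoplus_i\p_{i0}. $$
The spaces $\R Je_i$, $\p_{ij}^\pm$ and $\p_{i0}$ belong to the restricted roots $\lambda_i$, $(\lambda_i\pm\lambda_j)/2$ and $\lambda_i/2$. If $Y$ lies in the space of a root $\alpha$, there is $\xi\in\fk$ with $[\xi,Z]=\alpha(Z)Y$ for all $Z\in\fa$. We have $J\p_{ij}^\pm=\p_{ij}^\mp$ and $J\p_{i0}=\p_{i0}$. The space $\p_{ij}^\pm$ is nonzero exactly when $e_i$ and $e_j$ belong to the same irreducible factor. The operator $\operatorname{ad}h_i$ equals $J$ on $\C e_i$, equals $J/2$ on $\p_{ij}^\pm$ and $\p_{i0}$, and vanishes on the other summands. The space $M$ is of {\it tube type} if all $\p_{i0}$ vanish, or equivalently if $x=\sum h_i$.

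\medskip\noindent
{\bf (P3)} Let $e_1,e_2$ belong to the same irreducible factor. Then $V=\C e_1+\C e_2+\p_{12}^-+\p_{12}^+$ is tangent to a totally geodesic complex quadric $Q$ of dimension at least $3$. Put
$$ D(e_1,e_2)=\R(e_1-e_2)+\p_{12}^-,\qquad R=\R(e_1+e_2)+JD(e_1,e_2). $$
Then $R$ is Lagrangian in $V$. A connected subgroup of $K$ which fixes $e_3,\dots,e_r$ and $h_1+h_2$ acts on $R$ as $SO(R)$. In particular, each nonzero $Y\in R$ is a multiple of $e_1'+e_2'$ for a frame $e_1',e_2',e_3,\dots,e_r$. For this frame $JD(e_1',e_2')=R\cap Y^\perp$, and $[JY,Y]\in\R(h_1+h_2)$.

\subsection{Taut Lagrangian submanifolds}

If $f_\nu|_L$ is Morse, then in a Weinstein neighbourhood $\exp(t\nu)L$ is the graph of $\pm t\,df_\nu+O(t^2)$. For small $t\ne0$ it meets $L$ transversely, in as many points as $f_\nu|_L$ has critical points. Hence a tight Lagrangian submanifold is taut. Since $M$ lies in a sphere of $\g$, the next theorem applies.

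\begin{thm}[Ozawa \cite{Oz}; see also {\cite[Section 5]{Go}}]\label{Oz}
Let $L$ be a closed connected taut submanifold of a round sphere. Then every linear function restricts to a $\Z_2$-perfect Morse--Bott function on $L$, and the components of its critical set are taut. In particular, a critical component with negative semidefinite Hessian is the whole set of maxima, and its $\Z_2$-homology injects into that of $L$.
\end{thm}

Let $B$ be the second fundamental form of a Lagrangian submanifold $L$ in $M$. The {\it cubic form} $C(X,Y,Z)=\la B(X,Y),JZ\ra$ is symmetric. We regard $C(X)=C(X,X,X)$ as a function on $TL$. For any curve $\gamma$ in $L$ we have $C(\gamma')=\omega(\gamma',\nabla_t\gamma')$. If $\nu\perp T_xL$, the Hessian of $f_\nu|_L$ at $x$ is
\begin{equation}\label{hess}
Y\longmapsto\la\nu,[JY,Y]+B(Y,Y)\ra .
\end{equation}

\begin{lem}\label{rigid}
Let $L$ be a taut Lagrangian submanifold, and let $L_0$ be a closed Lagrangian orbit of a connected subgroup $H\subset G$. If $L$ and $L_0$ have the same tangent space and the same cubic form at one point, then $L=L_0$.
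\end{lem}
\begin{proof}
Let $\nu$ lie in the Lie algebra of $H$. Then $f_\nu$ is constant on $L_0$. By (\ref{hess}), the given point is a critical point of $f_\nu|_L$ with zero Hessian. By Theorem \ref{Oz}, $f_\nu$ is constant on $L$, so $\nu^*$ is tangent to $L$. Thus $H$ preserves $L$, and $L_0$ is open and closed in $L$.
\end{proof}

The next lemma is the Dupin condition in a form suited to our setting.

\begin{lem}\label{dupin}
Let $L$ be taut. If the vector field $\tilde\nu$ induced by $\nu\in\g$ on $TM$ is tangent to $TL$ at $X$, then $dC(\tilde\nu_X)=0$.
\end{lem}
\begin{proof}
Choose a map $\sigma(s,t)$ into $L$ such that the curve $s\mapsto\partial_t\sigma(s,0)$ in $TL$ starts at $X$ with velocity $\tilde\nu_X$. Put $\gamma=\sigma(0,\cdot)$, $\hat\sigma=\exp(-s\nu)\sigma$ and $W(t)=\partial_s\hat\sigma(0,t)$. Then $W(0)=\nabla_tW(0)=0$. Differentiating $\omega(\partial_t\hat\sigma,\nabla_t\partial_t\hat\sigma)$ in $s$ gives
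$$dC(\tilde\nu_X)=\omega(X,\nabla_t^2W(0)).$$
For any field $Y$ tangent to $L$ along $\gamma$ we have $\omega(Y,W)=df_\nu(Y)$. Hence $\gamma(0)$ is a critical point of $f_\nu|_L$ and $X$ lies in the kernel of the Hessian. Taking $Y=\gamma'$, we also get $dC(\tilde\nu_X)=(f_\nu\circ\gamma)'''(0)$. By Theorem \ref{Oz}, $\gamma$ is tangent to a critical manifold. Therefore $f_\nu(\gamma(t))=f_\nu(\gamma(0))+O(t^4)$.
\end{proof}

\subsection{Latitudes}

Let $M$ be of tube type, let $E$ be the sum of the elements of a frame at $o$, and let $K_o$ be the stabilizer of $o$. For $0<\varphi<\pi$ put
$$S_\varphi=K_o\cdot\Exp_o(\varphi E).$$
If $M$ is irreducible, this is the latitude $\tan(\varphi/2)S$. In general it is a product of latitudes.

Every root takes the value $0$ or $\pm1$ on $E$. Computing the Killing fields from $K_o$ along the geodesic, we see that the tangent space of $S_\varphi$ at $x=\Exp_o(\varphi E)$ is the parallel translate of $J\fz(E)$. Now take a frame $e_i$ at $x$ with $o=\Exp_x(\varphi J\sum e_i)$. Then
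\begin{equation}\label{lat}
T_xS_\varphi=\fz\Big(\sum e_i\Big)=\fa\oplus\bigoplus_{i<j}\p_{ij}^-,\qquad
C\Big(\sum\lambda_ie_i\Big)=\cot\varphi\sum a_i\lambda_i^3 .
\end{equation}
The first formula shows that $S_\varphi$ is Lagrangian. The second holds because $S_\varphi$ contains the product of the circles of angular radius $\varphi$ about $o$ in the polysphere.

\section{Frequencies of a taut Lagrangian submanifold}

In Sections 3--5 we prove the ``only if'' part of Theorem \ref{taut} by induction on $n=\dim L$. Throughout, $L$ is taut and $T$ stands for $T_xL$.

Let $m$ be the largest number of distinct nonzero singular values of a vector in $TL$, and let $\mathcal U\subset TL$ be the open set where it is attained. Grouping equal singular values, we write $X\in\mathcal U$ as
$$ X=\sum_{b=1}^m\mu_bE_b,\qquad \mu_1>\dots>\mu_m>0, $$
where each $E_b$ is a sum of frame elements. Put $H_b=[E_b,JE_b]$ and $N_b=|E_b|^2$.

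By the maximality of $m$, a neighbourhood of $X$ in $TL$ lies in the submanifold $\Sigma\subset TM$ of vectors conjugate to some $\sum\mu_b'E_b$ with $\mu'$ near $\mu$. On $\Sigma$ the map $\mu=(\mu_b)$ is smooth and its fibres are the $G$-orbits. In particular,
\begin{equation}\label{strat}
T\subset\operatorname{span}\{E_b\}\oplus[\fk,X].
\end{equation}
If some $\lambda_i$ were zero, the complex line $\C e_i$ would be orthogonal to $T$, which is impossible. So $\sum E_b$ is the sum of a whole frame.

By Lemma \ref{dupin}, $dC$ vanishes on the kernel of $d\mu$ in $T_X(TL)$. Hence there is $u\in\R^m$ such that
\begin{equation}\label{adm}
dC=3\sum N_b\mu_bu_b\,d\mu_b\quad\text{on }T_X(TL).
\end{equation}
We call such a $u$ {\it admissible}, and we put
$$ w=\sum\mu_bu_bE_b,\qquad \rho_b=\sqrt{\mu_b^2+u_b^2},\qquad c_b=u_b/\rho_b,\qquad
\eta=\sum(\mu_bJE_b+u_bH_b). $$
Restricting (\ref{adm}) to the fibre $T$, we get
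\begin{equation}\label{grad}
C(X,X,Y)=\la w,Y\ra\quad(Y\in T),\qquad C(X)=\sum N_b\mu_b^2u_b .
\end{equation}
The curve $\gamma(t)=\exp(t\eta)x$ is a product of circles with {\it frequencies} $\rho_b$:
\begin{equation}\label{curve}
\gamma(t)=x+\sum_b\Big\{\frac{\sin\rho_bt}{\rho_b}\,\mu_bE_b
+\frac{1-\cos\rho_bt}{\rho_b^2}\,(\mu_bu_bJE_b-\mu_b^2H_b)\Big\}.
\end{equation}

\begin{lem}\label{flow}
Suppose that $\mu|_{TL}$ has constant rank near $X$ and that $u$ is admissible. Then $\gamma(t)\in L$ for small $t$, locally uniformly in $(X,u)$.
\end{lem}
\begin{proof}
Locally, $\mu$ is a submersion of $TL$ onto a submanifold $\Lambda\subset\R^m$, and $C$ is a function of $\mu$. So admissibility depends only on $(\mu,u)$. The admissible pairs $(\mu,u)$ form an affine bundle $\mathcal N$ over $\Lambda$, modelled on the conormal bundle. Thus $\dim\mathcal N=m$. The admissible pairs $(X,u)$ form a manifold $\widetilde{\mathcal N}$ which submerses onto $\mathcal N$.

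Consider the vector field $(\tilde\eta_X,0)$ on $\Sigma\times\R^m$, where $\eta=\eta(X,u)$. Its integral curves are $(\gamma'(t),u)$, and it preserves $\mu$ and $u$. The covariant acceleration of $\gamma$ at $0$ is $Jw$. By (\ref{grad}), $Jw-B(X,X)\in T$, which means that $\tilde\eta_X$ is tangent to $TL$. Hence the field is tangent to $\widetilde{\mathcal N}$.
\end{proof}

\begin{pro}\label{classes}
There are a nonempty connected open set $\mathcal V\subset\mathcal U$, a partition of $\{1,\dots,m\}$ into {\rm classes} $s$, and constants $\kappa_s$, such that the following hold on $\mathcal V$.

{\rm (1)} The map $\mu$ is a submersion, so $u$ is unique. Two frequencies are equal exactly when their indices lie in the same class.

{\rm (2)} For every class $s$, the vector $X_s=\sum_{b\in s}\mu_bE_b$ is tangent to $L$.

{\rm (3)} We have $\sum_{b\in s}N_bc_b=\kappa_s$. The common frequencies $\rho_s$ and the $c_b$, subject only to these equations, are coordinates on $\mu(\mathcal V)$. In particular, $u_b$ depends only on the $\mu_{b'}$ of its own class, and it is homogeneous of degree one in them.
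\end{pro}
\begin{proof}
We work on an open set where $\mu$ has constant rank. We then pass to a connected open subset of $\mathcal N$ on which the partition defined by equality of frequencies is constant.

A tangent vector $\delta$ of $\widetilde{\mathcal N}$ is the sum of the action of some $\nu\in\g$ and a variation $\delta_0$ of $(\mu,u)$ with the $E_b$ fixed. By Lemma \ref{flow}, both $\gamma'=\eta^*$ and $\delta\gamma$ are tangent to $L$ for small $t$. Therefore
$$ 0=\omega(\eta^*,\delta\gamma)=\la\eta,\delta\gamma\ra=-\la\nu,\gamma'\ra+\la\eta,\delta_0\gamma\ra .$$
Write $\eta=\sum\rho_by_b$, where $y_b=(\mu_b/\rho_b)JE_b+c_bH_b$. Then $\la y_b,\gamma\ra=N_bc_b$. Since $\delta_0y_b$ is orthogonal to $y_b$ and $E_b$, we have $\la\delta_0y_b,\gamma\ra=N_b\,\delta c_b\cos\rho_bt$. It follows that
$$ \la\nu,\gamma'(t)\ra=\sum_bN_b\rho_b\,\delta c_b\,(1-\cos\rho_bt). $$
Insert (\ref{curve}) and compare the coefficients of $\sin\rho_st$ and $\cos\rho_st$. This gives
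\begin{equation}\label{two}
\sum_{b\in s}\la\nu,\mu_bu_bJE_b-\mu_b^2H_b\ra=0,\qquad
\la\nu,X_s\ra=-\rho_s\sum_{b\in s}N_b\,\delta c_b .
\end{equation}

Every $Y\in T$ arises from a variation which fixes $x$, so that $Y=[\nu,X]+\sum\delta\mu_bE_b$ with $\nu\in\fk$. The first equation of (\ref{two}) yields
$$\la Y,JX_s\ra=\la\nu,[X,JX_s]\ra=\sum_{b\in s}\mu_b^2\la\nu,H_b\ra=0 .$$
This proves (2). For an arbitrary variation we have $\nu^*(x)\in T$, and hence $\la\nu,X_s\ra=\omega(\nu^*,X_s)=0$. By the second equation, $\sum_{b\in s}N_bc_b$ is a constant $\kappa_s$.

In the coordinates $(\rho,c)$, the equations $\rho_b=\rho_s$ and $\sum_{b\in s}N_bc_b=\kappa_s$ define an $m$-dimensional manifold. Our piece of $\mathcal N$ has dimension $m$, so it is open in this manifold.

It remains to show that the map $\mu_b=\rho_s\sqrt{1-c_b^2}$ is a local diffeomorphism somewhere on this piece. We check this class by class. It is clear if $|s|=1$. Let $|s|\ge2$, and take a point where all $c_b\neq0$. A vector in the kernel satisfies $\delta c_b=(\delta\rho_s/\rho_s)(1-c_b^2)/c_b$. So the kernel is trivial unless $\sum_{b\in s}N_b/c_b=\kappa_s$. If this equation held on an open subset of the hyperplane $\sum N_bc_b=\kappa_s$, differentiation would show that the $c_b^2$, $b\in s$, are all equal. Then the $\mu_b$ would be equal too, which is false. Thus $\Lambda$ is open in $\R^m$, and (1) and (3) follow.
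\end{proof}

We call $b$ and $b'$ {\it adjacent} if some irreducible factor of $M$ contains a nonzero component of both $E_b$ and $E_{b'}$.

\begin{lem}\label{adjacent}
If $b$ and $b'$ are adjacent and lie in different classes, then $c_b^2=c_{b'}^2$ on $\mathcal V$, and each of the two classes has only one element.
\end{lem}
\begin{proof}
Let $s$ be the class of $b$. Let $\p_{bb'}^\pm$ be the sum of the $\p_{ij}^\pm$ with $e_i$ occurring in $E_b$ and $e_j$ in $E_{b'}$. By Proposition \ref{classes} (2), the differential of the $K$-equivariant map $X\mapsto X_s$ preserves $T$. By (P2), it acts on $\p_{bb'}^\pm$ as the scalar $\mu_b/(\mu_b\pm\mu_{b'})$. Its other eigenvalues are $0$, $1$, or of the same form for other pairs of indices.

For generic $\mu$, the spaces $\p_{bb'}^\pm$ are therefore full eigenspaces, and the orthogonal projections onto them preserve $T$. The nonzero complex space $\p_{bb'}^-+\p_{bb'}^+$ cannot be orthogonal to $T$. So for one of the two signs there is a nonzero $Y\in T\cap\p_{bb'}^\pm$.

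The map $X\mapsto w$ is also $K$-equivariant. Differentiate (\ref{grad}) in the direction $Y$ at the point $X+(\theta-1)X_s\in T$, where $\theta$ is near $1$. Using Proposition \ref{classes} (3), we obtain
$$ 2C(X+(\theta-1)X_s,Y,Y)=\frac{\theta^2\mu_bu_b\pm\mu_{b'}u_{b'}}{\theta\mu_b\pm\mu_{b'}}\,|Y|^2 .$$
The left side is a polynomial in $\theta$, so the denominator divides the numerator. This gives $u_b/\mu_b=\mp u_{b'}/\mu_{b'}$, and hence $c_b^2=c_{b'}^2$. By continuity this holds on all of $\mathcal V$. If either class had two elements, then one of $c_b,c_{b'}$ could be varied with the other fixed.
\end{proof}

\begin{pro}\label{cases}
Either $L$ is a product of two taut Lagrangian submanifolds of the kind listed in Theorem \ref{taut}, or one of the following holds on $\mathcal V$.

{\rm (A)} Every class has one element, and $u_b=k_b\mu_b$ with constants $k_b$ of the same absolute value.

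{\rm (B)} There is only one class, and $m\ge2$.
\end{pro}
\begin{proof}
Join two indices if they are adjacent or lie in the same class. If the resulting graph is connected, then Lemma \ref{adjacent} and Proposition \ref{classes} (3) give (A) or (B).

Otherwise $M=M'\times M''$, where the component of $X\in\mathcal V$ along $M'$ is a sum of some of the $X_s$. Fix a base point $x=(x',x'')$ of a vector in $\mathcal V$. Proposition \ref{classes} (2) gives $T=T'\oplus T''$. By Proposition \ref{classes} (3) and (\ref{grad}), the cubic form at $x$ is the sum of its restrictions to $T'$ and $T''$.

The set $L'=L\cap(M'\times\{x''\})$ is the set of maxima of $f_{x''}|_L$, and the Hessian at $x$ has kernel $T'$. By Theorem \ref{Oz}, $L'$ is a connected taut Lagrangian submanifold of $M'$ tangent to $T'$. Define $L''$ in the same way. By induction, $L'$ and $L''$ are as in Theorem \ref{taut}, and in particular they are orbits. Lemma \ref{rigid} now gives $L=L'\times L''$.
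\end{proof}

\section{Classification in the case of distinct frequencies}

\begin{pro}\label{caseA}
In case {\rm (A)}, $L$ is a real form or a product of latitudes.
\end{pro}
\begin{proof}
Fix $X\in\mathcal V$ with base point $x$. Each $E_b$ lies in $T$, and so $X^{(3)}\in T$. This holds on an open subset of $T$, and hence on all of $T$.

We first show that $T$ is a Lie triple system. For vectors in $T$ put
$$\beta(Y,Z,U,W)=\la[Y,Z],[JU,W]\ra=-\la[[Y,Z],U],JW\ra .$$
This tensor is skew in the first pair and symmetric in the second pair. Its cyclic sum over the first three entries vanishes. We also have $\beta(U,Y,U,U)=\la U^{(3)},JY\ra=0$. Put $t=\beta(Z,Y,U,U)$. Polarization gives $\beta(U,Y,U,Z)=-t/2$ and $\beta(U,Z,U,Y)=t/2$. The cyclic identity then reads $t+t/2+t/2=0$. Thus $\beta=0$, and $[[T,T],T]\subset T$.

Since $[JY,JZ]=[Y,Z]$, the vanishing of $\beta$ also shows that the reflection of $\p$ in $T$ preserves the curvature tensor. As $M$ is simply connected, this reflection extends to an antiholomorphic involutive isometry. So there is a real form tangent to $T$. If the $k_b$ vanish, then $C=0$ on $T$, and $L$ is this real form by Lemma \ref{rigid}.

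Suppose now that $|k_b|=k>0$. Let $K_0\subset K$ be the connected subgroup with Lie algebra $[T,T]$. It preserves $T$, and by Lemma \ref{dupin} it preserves $C|_T$. By (\ref{strat}), $\fa_0=\operatorname{span}\{E_b\}$ is maximal abelian in $T$, so $T=K_0\cdot\fa_0$. Changing signs in the frame, we may assume by (\ref{grad}) that
$$ C\Big(\sum t_bE_b\Big)=k\sum N_bt_b^3 . $$
On the unit sphere of $\fa_0$, the local maxima of this cubic with positive value are exactly the directions of the $E_b$. The Weyl group of the symmetric pair $([T,T]+T,[T,T])$ preserves both $C$ and the singular values. It therefore permutes the $E_b$ and fixes $E=\sum E_b$. Hence every root of this pair vanishes on $E$. It follows that $K_0$ fixes $E$ and that $T\subset\fz(E)$.

Since $E$ is the sum of a frame, (P2) gives $\p=\fz(E)\oplus J\fz(E)\oplus\bigoplus\p_{i0}$. Comparing dimensions, we find that $T=\fz(E)$ and that $M$ is of tube type.

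Define $\varphi$ by $\cot\varphi=k$, and put $o=\Exp_x(\varphi JE)$. The group $K_0$ fixes $o$, so it preserves $S_\varphi=K_o\cdot x$. By (\ref{lat}), $S_\varphi$ is tangent to $T$ and its cubic form agrees with $C$ on $\fa_0$. By $K_0$-invariance the two forms agree on $T$. Lemma \ref{rigid} gives $L=S_\varphi$.
\end{proof}

\section{Classification in the case of a single frequency}

We now assume (B), so that $n\ge r\ge2$. The function $C$ does not vanish identically on $\mathcal V$, for otherwise $u=0$ and the frequencies $\rho_b=\mu_b$ would be distinct. Since $\mu$ is a submersion, we can fix $X^0\in\mathcal V$ with
\begin{equation}\label{generic}
C(X^0)\neq0,\qquad \sum_b\pm N_b\mu_b(X^0)^2\ne0\quad\text{for all choices of signs}.
\end{equation}
Let $x$ be the base point of $X^0$.

\subsection{Circles through $x$}

Call $X\in TL$ {\it regular} if $dp_1,\dots,dp_m$ are independent on $T_X(TL)$. This is equivalent to saying that $X\in\mathcal U$ and that $\mu$ is a submersion at $X$. The regular vectors in $T$ form a nonempty Zariski open set $T^\circ$.

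For regular $X$ the whole curve (\ref{curve}) lies in $L$. Indeed, near $X$ the admissible $u$ is a function of $\mu$. This function defines a complete flow $\Phi_t(X')=\exp(t\eta(X',u))X'$ on a neighbourhood of $G\cdot X$ in $\Sigma$, and the flow preserves $\mu$. Suppose that $\gamma'(t)$ is regular for $0\le t<t_0$. By the proof of Lemma \ref{flow}, each of these $\Phi_t$ maps a neighbourhood of $X$ in $TL$ into $TL$. By continuity, $\gamma'(t_0)\in TL$ and $d\Phi_{t_0}$ maps $T_X(TL)$ into $T_{\gamma'(t_0)}(TL)$. Hence $\gamma'(t_0)$ is regular, and the curve continues in $L$. Negative times are treated in the same way.

At a regular vector, $dC$ is a unique linear combination of the $dp_j$. In a local trivialization of $TL$, all these differentials depend polynomially on $X\in T$. We now index the numbers $u_b$ by the elements of the frame. By Cramer's rule,
\begin{equation}\label{rational}
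w=\sum_{j=1}^m\phi_j(X)X^{(2j-1)}=\sum_{i=1}^r\lambda_iu_ie_i,\qquad
u_i=\sum_{j=1}^m\phi_j(X)\lambda_i^{2j-2},
\end{equation}
where $\phi_j$ is an odd rational function on $T$ which is homogeneous of degree $3-2j$ and has no poles on $T^\circ$.

The functions $\rho^2=(|w|^2+p_2)/p_1$ and $\tau=\sum a_iu_i$ are rational on $T$. The equality of all frequencies is equivalent to the identity
$$[Jw,w]+[JX,X^{(3)}]=\rho^2[JX,X].$$
This identity and the identity $\tau^2=\kappa^2\rho^2$ hold near $X^0$, and hence on all of $T^\circ$. So for $X\in T^\circ$ we have $\lambda_i^2+u_i^2=\rho^2$ for all $i$, and (\ref{curve}) is a Euclidean circle in $L$ of radius $|X|/\rho$:
$$ \gamma_X(t)=x+\frac{\sin\rho t}{\rho}X+\frac{1-\cos\rho t}{\rho^2}\big([JX,X]+Jw\big). $$
If $\nu\perp T$ and $\mathcal H$ is the Hessian of $f_\nu|_L$ at $x$, then
\begin{equation}\label{height}
f_\nu(\gamma_X(t))-f_\nu(x)=\mathcal H(X,X)\,\frac{1-\cos\rho t}{\rho^2}.
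\end{equation}

The next proof combines two known devices. One is to maximize the cubic form on the unit sphere, as in Ejiri \cite{Ej}. The other is to follow the homology class of a circle in a limit, as in \cite{Oz,Go}.

\begin{lem}\label{nontrivial}
For every $X\in T^\circ$, the circle $\gamma_X$ is nonzero in $H_1(L,\Z_2)$. The ratio $\rho/|X|$ is bounded on $T^\circ$, and $\sum a_iu_i=0$.
\end{lem}
\begin{proof}
Let $X_*$ maximize $C$ on the unit sphere of $T$. Then $C(X_*)>0$. For $Y\perp X_*$ we have $C(X_*,X_*,Y)=0$ and $2C(X_*,Y,Y)\le C(X_*)|Y|^2$. Put $\nu=JX_*+C(X_*)x$. By (\ref{hess}),
$$\mathcal H(Y,Y)=C(X_*,Y,Y)-C(X_*)|Y|^2 .$$
This form is negative semidefinite with kernel $\R X_*$. By Theorem \ref{Oz}, the set of maxima of $f_\nu|_L$ is a closed curve $Z$ which is nonzero in $H_1(L,\Z_2)$.

Choose unit vectors $X_j\in T^\circ$ tending to $X_*$. The numbers $\rho_j=\rho(X_j)$ are bounded away from zero. Suppose that $\rho_j\to\infty$ along a subsequence. The point of $\gamma_{X_j}$ opposite to $x$ is $x+2Y_j/\rho_j$, where $Y_j$ is a unit vector orthogonal to $X_j$. Passing to a further subsequence, $Y_j$ tends to a unit vector $Y\in T$ orthogonal to $X_*$. Comparing (\ref{height}) with Taylor's formula at $x$, we get $\mathcal H(Y,Y)=\mathcal H(X_*,X_*)=0$, a contradiction.

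Hence a subsequence of the $\gamma_{X_j}$ converges to a circle of positive radius. By (\ref{height}) this circle lies in $Z$, so it equals $Z$. Thus $\gamma_{X_j}$ is homologically nontrivial for some $j$.

Join this $X_j$ to any $X\in T^\circ\setminus\R X_j$ by a segment. On the segment, $w$ is a rational function of the parameter. Up to its first pole, the circles vary continuously in $L$. At a pole their radius would tend to zero, but small circles are null-homologous in $L$. So there is no pole, and $\gamma_X$ is nontrivial. Since proportional vectors give the same circle, this holds for all $X\in T^\circ$. Consequently the radii $|X|/\rho$ are bounded below.

If $\kappa\ne0$, then $\tau=\pm\kappa\rho$ is bounded and bounded away from zero on any segment which has an endpoint in $T^\circ$ and avoids $0$. Being rational, it has constant sign there. Two such segments join $X$ to $-X$, whereas $\tau$ is odd. Hence $\kappa=0$.
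\end{proof}

Taking limits, we see that every nonzero vector of $T$ is tangent to a homologically nontrivial circle in $L$ for which (\ref{height}) holds.

\subsection{Nonexistence of factors of higher rank}

\begin{lem}\label{rankone}
Every irreducible factor of $M$ has rank one.
\end{lem}
\begin{proof}
Suppose that a factor $M_1$ has rank at least two. Let $\Delta\subset T$ be the real algebraic set where two of the singular values belonging to $M_1$ coincide.

\smallskip
{\it Step 1. We have $\dim\Delta\ge n-1$.} On $T\setminus\Delta$ let $\lambda<\lambda'$ be the two smallest singular values in $M_1$. Then $\lambda^2$ is real analytic. Let $u=\sum\phi_j\lambda^{2j-2}$ be the corresponding $u_i$. Along a segment in $T\setminus\Delta$ with an endpoint in $T^\circ$, the function $u$ is meromorphic and bounded, and
$$u^2=\rho^2-\lambda^2\ge\lambda'^2-\lambda^2>0 .$$
So $u$ has constant sign on the segment. If $\Delta$ had codimension at least two, a chain of such segments would join $X$ to $-X$. This is impossible, because $u$ is odd.

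\smallskip
{\it Step 2. There is a frame with $e_1,e_2$ in $M_1$ such that $e_1+e_2\in T$ and $C(e_1+e_2)=0$.} Choose $X\in\Delta$ near which $\Delta$ is a manifold of dimension at least $n-1$, along which the multiplicities of the singular values in $M_1$, including that of zero, are constant. Write
$$X=\lambda(e_1+e_2)+\sum_{i\ge3}\lambda_ie_i$$
with $e_1,e_2$ in $M_1$, and use the notation of (P3). The space $D=D(e_1,e_2)$ lies in $\fz(X)$ and is orthogonal to $T_X\Delta$, as in (\ref{strat}). Since $\dim D\geq2$, some nonzero vector of $D$ is orthogonal to all of $T$. Thus there is a nonzero $Y\in T\cap JD$.

By (P3), $X+tY\in\Delta$. For small $t\ne0$ the same argument applies at $X+tY$. It gives a nonzero vector of $T\cap R$ orthogonal to $\lambda(e_1+e_2)+tY$, and this vector is not a multiple of $Y$. Hence $\dim(T\cap R)\ge2$, and the odd function $C$ vanishes at some nonzero vector of $T\cap R$. By (P3) we may rotate the frame so that this vector is a multiple of $Y_0=e_1+e_2$.

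\smallskip
{\it Step 3. We have $R\subset T$.} Let $v\in T^\circ$. Then $Y_0+tv\in T^\circ$ for small $t\neq0$. Its singular values satisfy $\lambda_1,\lambda_2=1+O(t)$, and $\lambda_i=O(t)$ for $i\ge3$. By Lemma \ref{nontrivial}, $\rho$ stays between two positive constants, so $u_i=\pm\rho+O(t^2)$ for $i\ge3$.

Since $C(Y_0+tv)=\sum a_i\lambda_i^2u_i$ tends to $0$, we have $u_1+u_2\to0$. On the other hand, $\sum a_iu_i=0$ gives
$$ a_1(u_1+u_2)=-\rho\sum_{i\ge3}\pm a_i+O(t^2). $$
The sum on the right takes only finitely many values, so it vanishes for small $t$. Therefore
$$\lambda_1^2-\lambda_2^2=(u_2-u_1)(u_2+u_1)=O(t^2).$$

Let $v_0$ be the projection of $v$ to $\fz(Y_0)$. Up to $O(t^2)$, the vector $Y_0+tv$ is $K$-conjugate to $Y_0+tv_0$. After a rotation in (P3) fixing $Y_0$, the $D$-component of $v_0$ is $d\,(e_1-e_2)$ for some $d\in\R$. Then $|\lambda_1-\lambda_2|=2|dt|+O(t^2)$, and so $d=0$. As $T^\circ$ is dense, $T\perp D$. Hence $JD\subset T$, and $R\subset T$.

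\smallskip
{\it Step 4.} Put $\nu=x-h_1-h_2$. By (P2), the Hessian of $f_\nu$ on $M$ at $x$ is negative semidefinite with kernel $V$, and the critical manifold through $x$ is $Q$. Since $R$ is Lagrangian in $V$, we have $T\cap V=R$. By Theorem \ref{Oz}, the set $Z$ of maxima of $f_\nu|_L$ is a taut submanifold with $T_xZ=R$. Near $x$ it is a Lagrangian submanifold of $Q$.

By Lemma \ref{dupin}, $C|_R$ is $SO(R)$-invariant, so it is zero. By (P3), the second fundamental form of $Z$ in $\g$ at $x$ therefore takes values in $\R(h_1+h_2)$. Theorem \ref{Oz}, applied to $Z$, shows that $f_\xi$ is constant on $Z$ whenever $\xi$ is orthogonal to $R+\R(h_1+h_2)$. So $Z$ lies in an affine space of dimension $\dim Z+1$, as well as in a sphere. It is thus a round sphere of dimension at least $3$.

By (\ref{height}), the homologically nontrivial circle tangent to $Y_0$ lies in $Z$. This is a contradiction.
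\end{proof}

\subsection{Products of projective spaces}

\begin{pro}\label{caseB}
In case {\rm (B)}, $M=(S^2)^3$ and $L$ is congruent to $\mathcal T$.
\end{pro}
\begin{proof}
By Lemma \ref{rankone}, $M=\prod_{i=1}^r\C P^{d_i}$. The functions $q_i=\lambda_i^2$ are quadratic forms on $T$. By (\ref{rational}), the $u_i$ are rational and homogeneous of degree one, and they satisfy
\begin{equation}\label{ui}
u_i^2+q_i=\rho^2,\qquad \sum a_iu_i=0 .
\end{equation}

We claim that the $u_i$ are linear. Otherwise they all have a pole of the same order $p\geq1$ along the zero set of some irreducible complex polynomial $f$. Since $(u_i-u_1)(u_i+u_1)=q_1-q_i$, there is a unique sign $\varepsilon_i$ such that $\delta_i=u_i-\varepsilon_iu_1$ vanishes to order at least $p$ along $f=0$. From (\ref{ui}) we get $\sum a_i\varepsilon_i=0$ and $\sum a_i\delta_i=0$, and then
$$ \sum a_i\varepsilon_iq_i=-\sum a_i\varepsilon_i\delta_i^2 .$$
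If $\lambda_i=\lambda_j$ at $X^0$, the same holds nearby, so $u_i=u_j$ and $\varepsilon_i=\varepsilon_j$. By (\ref{generic}), the left side is therefore a nonzero real quadratic form. It is divisible by $f^2$, so $f$ is a constant multiple of a real linear form. Then $u_1$ is unbounded on the unit sphere of $T$, contrary to Lemma \ref{nontrivial}. This proves the claim.

It follows that $\rho^2$ is a positive definite quadratic form. Give $\R\oplus T$ the norm $(t^2+\rho(X)^2)^{1/2}$. Choose homogeneous coordinates in which the $i$-th component of $x$ is $[1:0]$. Identify the tangent space there with $\C^{d_i}$, in such a way that the component $X_i$ of $X$ has standard norm $\lambda_i$. By (\ref{ui}), the real linear maps
$$ A_i:\R\oplus T\to\C^{d_i+1},\qquad A_i(t,X)=\big(t-\sqrt{-1}\,u_i(X),\,X_i\big) $$
are isometric. The $i$-th component of $\gamma_X(t)$ is
$$\Big[A_i\Big(\cos\frac{\rho t}2,\ \frac X\rho\sin\frac{\rho t}2\Big)\Big],$$
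because both curves are circles of constant speed in a projective line, with the same initial velocity and the same covariant acceleration $u_iJX_i$. Hence the map $v\mapsto([A_iv])_i$ sends the unit sphere of $\R\oplus T$ into $L$.

Let $\Omega_i$ be the pull-back under $A_i$ of the standard symplectic form. Then
\begin{equation}\label{omega}
\sum a_i\Omega_i=0 .
\end{equation}
On $T\times T$ this is the Lagrangian condition, and on $\R\times T$ it is $\sum a_iu_i=0$.

Injectivity of $A_i$ gives $n\le2d_i+1$ for every $i$, where $n=\sum d_i$. So either $r=2$, or $r=3$ and all $d_i=1$.

Suppose that $r=2$. Since $n+1>d_i+1$, the image of $A_i$ contains a complex line, so $\Omega_i$ has operator norm $1$. By (\ref{omega}), $a_1=a_2$. Then $u_1=-u_2$ and $q_1=q_2$, which contradicts $m\ge2$.

Thus $M=(S^2)^3$, and the $A_i$ define three orthogonal complex structures $J_i$ on $\R^4$ with $\sum a_iJ_i=0$. Two of them lie in the same summand of $\mathfrak{so}(4)=\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, and hence so does the third. The group $Sp(1)$ of the other summand commutes with all three and is transitive on $S^3$. Through each $A_i$ it acts on $\C^2$ as $SU(2)$.

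Therefore $L$ contains an orbit, tangent to $T$, of a conjugate of the diagonal $SO(3)$. So $L$ equals this orbit. After a congruence, the moment map $\sum a_iy_i$ is constant on $L$ and equivariant, so it vanishes on $L$. The triangle is nondegenerate because $\dim L=3$. Hence $L=\mathcal T$.
\end{proof}

Propositions \ref{cases}, \ref{caseA} and \ref{caseB} complete the induction.

\section{Tightness of the latitudes and non-tightness of $\mathcal T$}

\begin{pro}\label{lattight}
Every latitude $S_\varphi$ is tight. If $\varphi\ne\pi/2$, it is disjoint from one of its translates.
\end{pro}
\begin{proof}
Fix a frame at $o$. The corresponding group $SL(2,\C)^r$ acts holomorphically on $M$, and by M\"obius transformations on the polysphere. Its subgroup $SU(1,1)^r$ preserving the hemispheres centred at $o$ lies in the automorphism group of the bounded domain. So this subgroup preserves $S=S_{\pi/2}$. Since $o=\sum h_i$, the dilation $\delta$ with $\delta S=S_\varphi$ belongs to $SL(2,\C)^r$.

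Let $g\in G$ be close to the identity. The group $K_o$ preserves $S_\varphi$, and $G=K_o\exp(\fa)K_o$. So we may assume that $g=(g_i)\in SU(2)^r$, with each $g_i$ a small rotation. Then $g_i$ moves the circle of angular radius $\varphi$ to a circle which either equals it or crosses it at two points. The same is true of $\delta_i^{-1}g_i\delta_i$ and the equator.

An element of $SU(1,1)$ moves two such crossing points to antipodal points, and a circle through antipodal points is a great circle. Hence
$$\delta^{-1}g\delta=\ell k\ell',\qquad \ell,\ell'\in SU(1,1)^r,\quad k\in SU(2)^r .$$
The diffeomorphism $\delta\ell$ carries the pair $(S,kS)$ to the pair $(S_\varphi,gS_\varphi)$. Theorem \ref{TT} for $S$ now shows that $S_\varphi$ is tight.

Finally, some $g\in SU(2)^r$ maps $o$ to $-o$. The function $f_o$ equals $|o|^2\cos\varphi$ on $S_\varphi$ and $-|o|^2\cos\varphi$ on $gS_\varphi$. This proves the second assertion.
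\end{proof}

\begin{pro}\label{triangle}
The submanifold $\mathcal T$ is Lagrangian and taut. There are $g\in G$ arbitrarily close to the identity such that $\mathcal T$ and $g\mathcal T$ meet transversely in eight points.
\end{pro}
\begin{proof}
The set $\mathcal T$ is a free orbit of $SO(3)$ and a regular zero set of its moment map, so it is Lagrangian. Linear functions on $\mathcal T$ lift to quadratic forms on $S^3$. Those which are Morse have $4=SB(\R P^3,\Z_2)$ critical points. Hence $\mathcal T$ is taut.

Assume that $a_1\le a_2\le a_3$, and define $\psi_0\in(0,\pi)$ by $a_3^2=a_1^2+a_2^2-2a_1a_2\cos\psi_0$. Then $\cos\psi_0\le a_1/(2a_2)$. With $P_j=a_jy_j$, the set $\mathcal T$ is given by
\begin{equation}\label{sides}
|P_1|=a_1,\qquad |P_2|=a_2,\qquad |P_1+P_2|=a_3 .
\end{equation}
Write $\R^3=\C\times\R$. For a large number $N$ and an angle $\psi$ near $\psi_0$, choose $z_1,z_2\in\C$ such that
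$$|z_j|^{-1}=\ell_j:=\sqrt{a_j^2N^2-1},\qquad (\bar z_1z_2)^{-1}=\ell_1\ell_2e^{\sqrt{-1}\psi}.$$
Let $\hat z_j$ denote the vector product with $z_j$. Put $g_j=(1+\hat z_j)(1-\hat z_j)^{-1}$ and $g=(g_1,g_2,1)$. Then $g$ tends to the identity as $N\to\infty$.

Substitute $P_j=(1-\hat z_j)Q_j$. A point of $\mathcal T$ lies in $g^{-1}\mathcal T$ exactly when
$$z_1\times Q_1+z_2\times Q_2=0 .$$
As $z_1$ and $z_2$ are independent over $\R$, this linear system has rank three. Its solutions lie in $\C\times\C$ and are given by
$$ Q_1=(p+\sqrt{-1}\,t)/\bar z_1,\qquad Q_2=-(q+\sqrt{-1}\,t)/\bar z_2\qquad(p,q,t\in\R).$$
For these we have $|P_j|^2=|Q_j|^2+t^2$ and $P_1+P_2=Q_1+Q_2$. The first two equations of (\ref{sides}) give
$$ t=\frac{\sin\theta}N,\qquad p=\frac{a_1\cos\theta}{\ell_1},\qquad q=\pm\frac{a_2\cos\theta}{\ell_2},$$
and they are transverse where $\cos\theta\ne0$. The third equation becomes
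\begin{equation}\label{quad}
\alpha_\pm\cos^2\theta+\sigma_\pm\cos\theta\sin\theta+\beta\sin^2\theta=0,
\end{equation}
where
\begin{gather*}
\alpha_\pm=a_1a_2(\pm\cos\psi-\cos\psi_0),\qquad
\sigma_\pm=\frac{a_1\ell_2\mp a_2\ell_1}{N}\sin\psi,\\
\beta=\frac{1+\ell_1\ell_2\cos\psi}{N^2}-a_1a_2\cos\psi_0 .
\end{gather*}
For $\psi=\psi_0$ and $N\to\infty$ we have
$$ N^2\beta\to1-\frac{a_1^2+a_2^2}{2a_1a_2}\cos\psi_0\ge\frac12,\qquad
\sigma_-^2-4\alpha_-\beta\to4a_1^2a_2^2\sin^2\psi_0>0 .$$
Fix a large $N$, and then take $\psi$ slightly greater than $\psi_0$. Then $\alpha_+<0<\beta$, so (\ref{quad}) has positive discriminant for both signs. Each sign gives four simple zeros $\theta\in[0,2\pi)$, and none of them has $\cos\theta=0$. Thus $\mathcal T\cap g^{-1}\mathcal T$ consists of eight transverse points, and so does $\mathcal T\cap g\mathcal T$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{taut} and of Corollary \ref{global}]
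Under products, the total Betti number, the number of transverse intersection points and the number of nondegenerate critical points are all multiplicative. Hence products of tight submanifolds are tight, and products of taut submanifolds are taut. Factors of types (i) and (ii) are tight by Theorem \ref{TT} and Proposition \ref{lattight}, and those of type (iii) are taut by Proposition \ref{triangle}. This proves the ``if'' parts of both theorems. The ``only if'' part of Theorem \ref{taut} was proved in Sections 3--5.

A tight $L$ is taut, so it is a product as in Theorem \ref{taut}. Suppose that one factor is $\mathcal T$. Move it as in Proposition \ref{triangle}, and move the other factors along generic one-parameter subgroups. This gives transverse intersections with $2\,SB(L,\Z_2)$ points for $g$ arbitrarily close to the identity, which is impossible. Theorem \ref{main} follows.

Finally, a globally tight $L$ meets all of its translates. By Proposition \ref{lattight}, every latitude among its factors has $\varphi=\pi/2$. Thus $L$ is a product of real forms, and hence a real form. The converse is Theorem \ref{TT}.
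\end{proof}

\begin{thebibliography}{99}
\bibitem{Ej} N. Ejiri, {\it Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms}, Proc. Amer. Math. Soc. {\bf 84} (1982), 243--246.
\bibitem{Go} C. Gorodski, {\it Taut submanifolds}, arXiv:math/0606347.
\bibitem{GP} C. Gorodski and F. Podest\`a, {\it Tight Lagrangian homology spheres in compact homogeneous K\"ahler manifolds}, arXiv:1308.3670.
\bibitem{IIOST} O. Ikawa, H. Iriyeh, T. Okuda, T. Sakai and H. Tasaki, {\it The intersection of two real flag manifolds in a complex flag manifold}, arXiv:2507.12785.
\bibitem{IS} H. Iriyeh and T. Sakai, {\it Tight Lagrangian surfaces in $S^2\times S^2$}, Geom. Dedicata {\bf 145} (2010), 1--17.
\bibitem{Loos} O. Loos, {\it Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.
\bibitem{MO} H. Ma and Y. Ohnita, {\it On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres}, Math. Z. {\bf 261} (2009), 749--785.
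\bibitem{NU} Y. Nohara and K. Ueda, {\it Floer cohomologies of non-torus fibers of the Gelfand-Cetlin system}, arXiv:1409.4049.
\bibitem{Oh} Y.-G. Oh, {\it Tight Lagrangian submanifolds in $\C P^n$}, Math. Z. {\bf 207} (1991), 409--416.
\bibitem{Oz} T. Ozawa, {\it On critical sets of distance functions to a taut submanifold}, Math. Ann. {\bf 276} (1986), 91--96.
\bibitem{Sm} J. Smith, {\it Discrete and continuous symmetries in monotone Floer theory}, Selecta Math. (N.S.) {\bf 26} (2020).
\bibitem{TT} M. S. Tanaka and H. Tasaki, {\it The intersection of two real forms in Hermitian symmetric spaces of compact type}, J. Math. Soc. Japan {\bf 64} (2012), 1297--1332; correction, ibid. {\bf 67} (2015), 1161--1168.
\bibitem{Wolf} J. A. Wolf, {\it Fine structure of Hermitian symmetric spaces}, in: Symmetric Spaces, Dekker, New York, 1972, 271--357.
\end{thebibliography}

\end{document}
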